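\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29.5mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sn}{sn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[The stack-number of three-dimensional graph products]{The stack-number of three-dimensional\\ graph products: a parity proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood that the strong product of three $n$-vertex paths has stack-number $\Theta(n^{1/3})$.

The original lower bound rests on Gromov's overlap theorem. Ours is a double count modulo $2$, and uses no continuous maps and no theorem from topology. It shows that every triangulation of a Cartesian product of three connected $n$-vertex graphs has stack-number at least $(n-2)^{1/3}$, whatever the degrees of the factors.

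For the upper bound, we express the original construction as one lexicographic ordering and check it directly.
\end{abstract}

\maketitle

\section{Introduction}

Stack layouts, or book embeddings, have been studied since the work of Ollmann~\cite{Ollmann} and of Bernhart and Kainen~\cite{BK}. Given a linear ordering of the vertices of a finite simple graph $G$, two edges \emph{cross} if they can be written as $ab$ and $cd$ with $a<c<b<d$. A \emph{$k$-stack layout} of $G$ is such an ordering together with a colouring $\phi\colon E(G)\to\{1,\dots,k\}$ in which crossing edges receive different colours. The least possible $k$ is the \emph{stack-number} $\sn(G)$.

Graphs of bounded degree can have large stack-number, as Malitz~\cite{Malitz} showed probabilistically. The first explicit examples were products of paths, found by Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood~\cite{EHMNSW}. The \emph{Cartesian product} and the \emph{strong product} of graphs $G_1,\dots,G_d$ both have vertex-set $V(G_1)\times\dots\times V(G_d)$. In $G_1\cart\cdots\cart G_d$, two vertices are adjacent if they are adjacent in one coordinate and equal in the others. In $G_1\boxtimes\cdots\boxtimes G_d$, two distinct vertices are adjacent if they are equal or adjacent in every coordinate. Write $P_n$ for the path on $n$ vertices.

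The main theorem of \cite{EHMNSW} states that $\sn(P_n\boxtimes P_n\boxtimes P_n)\in\Theta(n^{1/3})$. This paper gives an elementary proof of it, in the following explicit form.

\begin{thm}\label{t:main}
For every integer $n\ge2$,
\[(n-2)^{1/3}\le \sn(P_n\boxtimes P_n\boxtimes P_n)\le 62\lceil n^{1/3}\rceil.\]
\end{thm}

As in \cite{EHMNSW}, the lower bound holds for sparser and more general graphs. A \emph{square} of a Cartesian product is a $4$-cycle determined by an edge in each of two factors and a vertex in each remaining factor. A \emph{triangulation} of the product is obtained by adding one diagonal to every square. Triangulations are subgraphs of the strong product, so the lower bound in Theorem~\ref{t:main} is a special case of the next result.

\begin{thm}\label{t:triangulation}
Let $G_1,G_2,G_3$ be connected graphs, each with $n\ge2$ vertices. Then every triangulation $G$ of $G_1\cart G_2\cart G_3$ satisfies $\sn(G)\ge(n-2)^{1/3}$.
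\end{thm}

For comparison, \cite[Theorem~2]{EHMNSW} gives $\Omega((n/(\Delta_1\Delta_2))^{1/3})$ for three trees with maximum degrees $\Delta_1\ge\Delta_2\ge\Delta_3$. Theorem~\ref{t:triangulation} implies this bound and removes its dependence on the degrees.

The proof cuts the vertex ordering in two places. For vertices $s\le t$ of an ordered graph, call a triangle \emph{$(s,t)$-rainbow} if its vertices can be named $a,b,c$ so that
\[a<s<b<t<c.\]
Theorem~\ref{t:triangulation} is immediate from the following two lemmas, which are proved in Sections~\ref{s:many} and~\ref{s:few}.

\begin{lem}\label{l:many}
Let $G$ be as in Theorem~\ref{t:triangulation}. For every ordering of $V(G)$, there are vertices $s\le t$ such that $G$ has $n-2$ pairwise vertex-disjoint $(s,t)$-rainbow triangles.
\end{lem}

\begin{lem}\label{l:few}
In a $k$-stack layout of any graph, for all vertices $s\le t$, every set of pairwise vertex-disjoint $(s,t)$-rainbow triangles has size at most $k^3$.
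\end{lem}

The upper bound in Theorem~\ref{t:main} is proved in Section~\ref{s:upper}. None of the proofs relies on a cited result.

\section{Connections}

This section compares our argument with earlier ones and records what is borrowed.

The lower bound in \cite{EHMNSW} places the vertices on a circle and extends this placement to a continuous map from the triangle complex of $G$ to the plane. A point covered by many triangles is then found using Gromov's overlap theorem~\cite{Gromov}. To apply that theorem, the coordinate slices of the product are assembled into a two-dimensional bramble, whose axioms are checked with van Kampen's theorem.

Two later results can take the place of Gromov's theorem. Norin~\cite{Norin} proved a Helly-type theorem for high-dimensional brambles defined by cohomology over $\Z_2$, and Liu, Norin and Wood~\cite[Section~4]{LNW} apply a theorem of this kind to the bramble of \cite{EHMNSW}. Holmsen and Hubard~\cite[Theorem~5]{HH} showed that every continuous map from $[1,n]^3$ to a $2$-dimensional complex has a fibre that meets all $n$ integer slices in some direction. They deduce this by simplicial approximation from Gale's higher-dimensional Hex Lemma~\cite{Gale}, and observe that it also follows from Lebesgue's covering theorem. Combined with the triangle lemma in \cite[Section~4]{EHMNSW}, their theorem gives the lower bound for paths. This is the shortest route that we know from the literature.

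Lemma~\ref{l:many} is a discrete relative of these results. We take the use of slices from \cite{EHMNSW}. The proper $3$-colouring of a triangulated surface, which we use to choose the directions of slices, has a counterpart in \cite{HH}. Our final summation is the familiar double count behind Sperner's lemma. The contribution here is to replace the plane by the finite grid of pairs $(s,t)$, and to compare $2$-colourings of slices at adjacent pairs. This removes the continuous map and its approximation, together with the theorem of Gromov, Gale or Lebesgue. The only auxiliary fact left is Lemma~\ref{l:cut}, which is standard and is proved below.

Lemma~\ref{l:few} is a special case of the triangle lemma of \cite{EHMNSW}, with the same pigeonhole idea; for rainbow triangles no case analysis is needed. The upper bound uses the digit-reversing permutations of Beame, Blais and Huynh-Ngoc~\cite{BBH} in the same way as \cite[Section~5]{EHMNSW}. There we claim only a shorter verification.

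\section{Proof of Lemma~\ref{l:many}}\label{s:many}

We first show that, in a triangulated product of two trees, a set of edges that meets every triangle evenly is a cut.

\begin{lem}\label{l:cut}
Let $H$ be a triangulation of $T\cart T'$, where $T$ and $T'$ are trees. If $f\colon E(H)\to\Z_2$ sums to $0$ on every triangle, then there is a function $g\colon V(H)\to\Z_2$ such that $f(uv)=g(u)+g(v)$ for every edge $uv$.
\end{lem}

\begin{proof}
Call an edge \emph{correct} if it satisfies this equation. Fix $r\in V(T')$. The copy $T\times\{r\}$ and the copies $\{x\}\times T'$, for $x\in V(T)$, together form a spanning tree of $H$. Choose $g$ so that all edges of this tree are correct. If two edges of a triangle are correct, then so is the third. Hence, if three sides of a square are correct, then so are its diagonal and its fourth side. For each $xx'\in E(T)$, start from the edge $(x,r)(x',r)$ and apply this to the squares $xx'\times yy'$, taking the edges $yy'$ of $T'$ in order of distance from $r$. This shows that every edge is correct.
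\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:many}]
We may assume that $n\ge3$ and, by passing to spanning trees, that each $G_i$ is a tree. A \emph{slice in direction $i$} is a subgraph of $G$ induced by the vertices with a given $i$-th coordinate. Each slice is a triangulation of a product of two trees, and there are $n$ disjoint slices in each direction. Two slices in different directions intersect in a tree, and three slices in different directions have a common vertex.

Name the vertices of $G$ as $1,\dots,N$ in the given order, and suppose that the lemma fails. Let $D$ be the plane graph on the integer points $(s,t)$ with $1\le s\le t\le N$, in which two points are adjacent if their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. Thus $D$ is a large triangle, with sides $s=1$, $t=N$ and $s=t$, divided into small triangular faces. Adjacent points have different values of $s+t$ modulo $3$.

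\smallskip
\emph{Step 1: a $2$-coloured slice for each point of $D$.}
Let $p=(s,t)\in V(D)$, and consider the $n$ slices in the direction congruent to $s+t$ modulo $3$. At most two contain $s$ or $t$, and at most $n-3$ contain an $(s,t)$-rainbow triangle. So one of them, say $H_p$, contains neither $s$, nor $t$, nor such a triangle.

For each edge $uv$ of $H_p$ with $u<v$, let $f_p(uv)=1$ if $u<s\le t<v$, and let $f_p(uv)=0$ otherwise. Suppose that a triangle of $H_p$ has an edge of value $1$. Since the triangle is not rainbow, its third vertex is less than $s$ or greater than $t$, so it has exactly two edges of value $1$. By Lemma~\ref{l:cut}, there is a function $g_p\colon V(H_p)\to\Z_2$ with
\[f_p(uv)=g_p(u)+g_p(v)\qquad\text{for all }uv\in E(H_p).\]
On the boundary of $D$, we choose $g_p$ explicitly:
\begin{itemize}
\item if $s=1$ or $t=N$, then $f_p=0$, and we take $g_p=0$;
\item if $s=t<N$, then we take $g_p(v)=1$ for $v<s$ and $g_p(v)=0$ for $v>s$.
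\end{itemize}
These rules agree at $(1,1)$.

\smallskip
\emph{Step 2: a bit for each edge of $D$.}
Let $p=(s,t)$ and $q=(s',t')$ be adjacent in $D$. Then $H_p$ and $H_q$ have different directions, so $L=H_p\cap H_q$ is a tree. It avoids $s,s',t,t'$, and we have $|s-s'|\le1$ and $|t-t'|\le1$. So each vertex of $L$ lies on the same side of $s$ as of $s'$, and on the same side of $t$ as of $t'$. Hence $f_p=f_q$ on $E(L)$, which means that $g_p+g_q$ takes equal values at the two ends of each edge of $L$. Therefore $g_p+g_q$ is constant on $L$. Call this constant $\varepsilon(pq)$.

\smallskip
\emph{Step 3: the double count.}
Let $pqr$ be an inner face of $D$. The slices $H_p,H_q,H_r$ have different directions, so they share a vertex $v$. In $\Z_2$,
\[\varepsilon(pq)+\varepsilon(qr)+\varepsilon(rp)=2\bigl(g_p(v)+g_q(v)+g_r(v)\bigr)=0.\]
Add these equations over all inner faces. Each inner edge is counted twice, so $\varepsilon$ sums to $0$ over the boundary edges of $D$.

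On the sides $s=1$ and $t=N$ we have $\varepsilon=0$, since $g_p=0$ there. Every other boundary edge joins $p=(s,s)$ to $q=(s+1,s+1)$ for some $s$, and the tree $H_p\cap H_q$ avoids $s$ and $s+1$. If $s+1<N$, then $g_p=g_q$ on this tree, so $\varepsilon(pq)=0$. If $s+1=N$, then every vertex of the tree is less than $s$, so $g_p=1$ and $g_q=0$ on it, and $\varepsilon(pq)=1$. Thus $\varepsilon$ sums to $1$ over the boundary edges, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{l:few}}\label{s:few}

\begin{proof}[Proof of Lemma~\ref{l:few}]
Let $\phi$ be the edge-colouring of the layout. Label each $(s,t)$-rainbow triangle $a<b<c$ by the triple $(\phi(ab),\phi(ac),\phi(bc))$. Suppose that two vertex-disjoint such triangles $a<b<c$ and $a'<b'<c'$ have the same label, where $a<a'$. Since $a<a'<s<b,b'$ and the edges $ab$ and $a'b'$ do not cross, we have $b'<b$. Likewise $c'<c$. Now $b'<b<t<c'<c$, so $bc$ and $b'c'$ cross, although they have the same colour. Hence disjoint triangles have distinct labels, and there are only $k^3$ labels.
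\end{proof}

Theorem~\ref{t:triangulation} and the lower bound in Theorem~\ref{t:main} are now proved.

\section{Upper Bound}\label{s:upper}

Let $n\ge2$, $m=\lceil n^{1/3}\rceil$ and $V(P_n)=\{0,\dots,n-1\}$. We construct a $62m$-stack layout of $P_n\boxtimes P_n\boxtimes P_n$.

\smallskip
\emph{The ordering.}
Write $z=am^2+bm+c$ with $a,b,c\in\{0,\dots,m-1\}$, and identify the vertex $(x,y,z)$ with the vector $v=(v_1,\dots,v_5)=(x,y,a,b,c)$. Give its coordinates the signs
\[(\sigma_1(v),\dots,\sigma_5(v))=\bigl(1,\ (-1)^x,\ (-1)^x,\ (-1)^y,\ (-1)^{x+y}\bigr),\]
and order the vertices lexicographically by $(\sigma_1(v)v_1,\dots,\sigma_5(v)v_5)$. The sign $\sigma_j$ depends only on the coordinates before the $j$-th. So two vertices are compared at the first coordinate $j$ where they differ, in increasing or decreasing order according to their common sign $\sigma_j$.

\smallskip
\emph{The colouring.}
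Along an edge, each of $x$ and $y$ changes by $0$ or $\pm1$, and $(a,b,c)$ changes by one of the seven vectors
\[(0,0,0),\quad\pm(0,0,1),\quad\pm(0,1,1-m),\quad\pm(1,1-m,1-m).\]
Write each edge as $uv$, so that the first non-zero entry of $\delta=v-u$ is $\delta_i=1$. There are at most $(9\cdot7-1)/2=31$ possibilities for $\delta$. We define an index $r\in\{3,4,5\}$ that depends only on $\delta$.
\begin{itemize}
\item[(A)] If $i\le2$, then exactly one of $\delta_1$, $\delta_2$, $\delta_1+\delta_2$ is even. So exactly one of $\sigma_3,\sigma_4,\sigma_5$ is the same at $u$ and $v$; let it be $\sigma_r$. If $i=1$, then also $\sigma_2(v)=-\sigma_2(u)$. Hence $\sigma_j(v)=-\sigma_j(u)$ for every $j>i$ with $j\ne r$.
\item[(B)] If $i\ge3$, then the edge increases $z$ by $1$, and $u_j=m-1$ for every $j>i$. Let $r=5$.
\end{itemize}
Give $uv$ the colour $(\delta,\ u_i\bmod 2,\ u_r)$. This uses at most $62m$ colours.

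\smallskip
\emph{The verification.}
Let $uv$ and $u'v'$ be distinct edges of the same colour. Let $j$ be the first coordinate where $u$ and $u'$ differ. Since $v-v'=u-u'$, it is also the first coordinate where $v$ and $v'$ differ.

Suppose that $j\le i$. Then all four vertices agree before coordinate $j$. If $j<i$, then $u_j=v_j\ne u'_j=v'_j$. If $j=i$, then $v_j=u_j+1$ and $v'_j=u'_j+1$, while $|u_j-u'_j|\ge2$ by parity. In both cases, both ends of one edge precede both ends of the other, so the edges do not cross.

Suppose that $j>i$. Then (B) cannot apply, since it would give $u_j=u'_j$. So (A) applies, and $j\ne r$ because $u_r=u'_r$. Hence $\sigma_j(v)=-\sigma_j(u)$, and $u$ precedes $u'$ if and only if $v'$ precedes $v$. Moreover, $u$ and $u'$ agree in the first $i$ coordinates, as do $v$ and $v'$, while $u_i\ne v_i$. So $u$ and $u'$ both precede, or both follow, $v$ and $v'$. The edges are therefore nested and do not cross.

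This completes the proof of Theorem~\ref{t:main}.\qed

\section{Open Problems}

Two questions are left unanswered by these arguments.
\begin{itemize}
\item Does $\sn(P_n\boxtimes P_n\boxtimes P_n)/n^{1/3}$ converge? By Theorem~\ref{t:main}, its limit points lie between $1$ and $62$.
\item Let $S_n$ be the star with $n$ leaves, and let $H_n$ be the triangulation of $P_n\cart P_n$ with all diagonals parallel. The stack-number of $S_n\cart H_n$ is unbounded~\cite{DEHMW}; see \cite{HS} for a short proof. Can a parity argument give a lower bound that is polynomial in $n$? Ours does not apply, since the slices in two of the three directions contain no triangles.
\end{itemize}

\end{document}
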